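\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\Ex{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\Ot{\tilde{O}}
\def\Qh{\hat{Q}}
\def\Ah{\hat{A}}
\def\cE{\mathcal{E}}
\def\cJ{\mathcal{J}}
\def\cS{\mathcal{S}}
\def\cX{\mathcal{X}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\ls{\lesssim}
\def\eps{\varepsilon}

\title{Large deviations for the triangle-free process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The triangle-free process adds random edges to a graph on $n$ vertices, never creating a triangle, until it reaches a maximal triangle-free graph $G_{n,\triangle}$. In 2013, Fiz Pontiveros, Griffiths and Morris, and independently Bohman and Keevash, found the typical number of edges of this graph asymptotically.

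In this paper we determine, up to a polylogarithmic factor in the exponent, the probability that the process ends with an atypical number of edges. We prove that
$$e\big(G_{n,\triangle}\big)=\left(\frac{1}{2\sqrt2}+O\Big(\frac{\log\log n}{\log n}\Big)\right)n^{3/2}\sqrt{\log n}$$
except with probability $\exp\big(-n/(\log n)^{O(1)}\big)$, whereas each tail has probability at least $\exp(-2n\log n)$. It follows that the formula still holds with high probability if an adversary chooses $n/(\log n)^{C}$ of the edges, for a suitable constant $C$. An adversary with $n-1$ edges can destroy it.
\end{abstract}

\maketitle

\section{Introduction}

Few problems have done as much for the probabilistic method as that of estimating the Ramsey number $R(3,k)$, the least $n$ such that every triangle-free graph on $n$ vertices has an independent set of size $k$. Erd\H{o}s~\cite{E61} proved a lower bound of order $k^2/(\log k)^2$ in 1961 by destroying the triangles of a random graph. The correct order, $k^2/\log k$, was established by Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} and Kim~\cite{Kim}. The constant in the lower bound was later raised to $1/4$ in~\cite{BK,FGM}, to $1/3$ by Campos, Jenssen, Michelen and Sahasrabudhe~\cite{CJMS}, and to $1/2$ by Hefty, Horn, King and Pfender~\cite{HHKP}, while the constant in the upper bound remains Shearer's~$1$, see~\cite{Sh}. We shall not improve these constants. Our subject is the random process behind the first of these three lower bounds.

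\subsection{Random greedy processes}

A random greedy process builds a structure one element at a time, choosing uniformly among the elements that respect some constraint. Such processes are usually studied by the differential equations method~\cite{W}, in which one shows that many local statistics simultaneously follow their expected trajectories. For example, Bohman, Frieze and Lubetzky~\cite{BFL} proved in this way that random triangle removal leaves $n^{3/2+o(1)}$ edges; the sharp asymptotic was recently found by Keevash~\cite{Kee} and in~\cite{OAI}.

Much less is known about atypical runs (but see~\cite{BGJ} for greedy independent sets in the configuration model). One reason is that the usual analysis stops as soon as a single local statistic goes wrong, and this is far more likely than a failure of the process as a whole.

\subsection{The triangle-free process}

A pair of vertices of a triangle-free graph is \emph{open} if it is not an edge and its ends have no common neighbour. The \emph{triangle-free process}, proposed by Bollob\'as and Erd\H{o}s in 1990, starts from the empty graph on $[n]$ and adds a uniformly random open pair for as long as there is one. We write $G_{n,\triangle}$ for the final graph. After early work of Erd\H{o}s, Suen and Winkler~\cite{ESW}, Bohman~\cite{Boh} determined the order of $e(G_{n,\triangle})$. Fiz Pontiveros, Griffiths and Morris~\cite{FGM}, and independently Bohman and Keevash~\cite{BK}, then proved that
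$$e\big(G_{n,\triangle}\big)=\big(1+o(1)\big)m_n,\qquad\text{where}\qquad m_n:=\frac{1}{2\sqrt2}\,n^{3/2}\sqrt{\log n},$$
with high probability. The bound on the failure probability obtained in~\cite{FGM} is of order $n^{-\log n}$. Our main result is the following.

\begin{thm}\label{thm:main}
There is a constant $C_0>0$ such that, for all sufficiently large $n$,
$$\Pr\left(\big|e(G_{n,\triangle})-m_n\big|>\frac{C_0\log\log n}{\log n}\cdot m_n\right)\,\le\,\exp\left(-\frac{n}{(\log n)^{C_0}}\right).$$
\end{thm}

The exponent is best possible up to the power of the logarithm, for both tails. Indeed, any given spanning tree is formed by the first $n-1$ edges with probability at least $n^{-2n}$. If the tree is a star, the process stops there. If it consists of two adjacent vertices which share the other vertices as evenly as possible, the process ends with a balanced complete bipartite graph. We therefore obtain:

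\begin{cor}
Let $C_0\log\log n/\log n\le\eps\le1/2$ and let $n$ be large. Each of the events
$$e(G_{n,\triangle})>(1+\eps)m_n\qquad\text{and}\qquad e(G_{n,\triangle})<(1-\eps)m_n$$
has probability between $\exp(-2n\log n)$ and $\exp\big(-n/(\log n)^{C_0}\big)$.
\end{cor}

We do not determine the correct power of $\log n$, and leave this as an open problem.

Theorem~\ref{thm:main} also shows that the process resists sabotage; see~\cite{PV} for a related question about Hajnal's triangle-free game. Suppose that an adversary watches the process and, in at most $m$ steps of his choice, selects the open pair himself. This multiplies the probability of each run by at most $n^{2m}$, which gives the following.

\begin{cor}
If an adversary chooses at most $n/(\log n)^{C_0+2}$ of the edges, then with high probability the process still ends with $(1+o(1))m_n$ edges.
\end{cor}

The two trees above show that this fails for an adversary with $n-1$ moves.

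Let us describe the proof briefly. Conditioning on an event that is not too unlikely amounts to altering the rates of the process, subject to a budget. The altered process need not be pseudorandom: it may, for instance, have vertices of almost linear degree. We therefore do not track it. Instead we couple it with a \emph{shadow process}, whose rules force every pair to be closed at nearly the right rate. The shadow is pseudorandom, and the work lies in showing that the two processes rarely disagree. We use no results from~\cite{BK,FGM}.

In Section~\ref{sec:overview} we define the two processes, and in Section~\ref{sec:mart} we show that the shadow is pseudorandom. Section~\ref{sec:self} proves that it is self-correcting, and Section~\ref{sec:indep} contains two bounds on independent sets. In Section~\ref{sec:damage} we bound the disagreement and complete the proof.

\section{An overview of the proof}\label{sec:overview}

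Throughout, $C$ is a sufficiently large constant, $n$ is large, and
$$L=\log n,\qquad\omega=L^C,\qquad\xi=\omega^{-1},\qquad\delta=\omega^{-2},\qquad K=\omega^{-400}n.$$
We write $a\ls b$ if $a\le L^{c}b$ for an absolute constant $c$ which \emph{does not depend on $C$}, and $a=\Ot(b)$ if $|a|\ls b$. Thus any fixed positive power of $\omega$ beats the hidden factors.

We work in continuous time. The ideal densities $p=p(t)$ of edges and $q=q(t)$ of open pairs are given by
$$p(0)=0,\qquad p'=q=e^{-np^2},\qquad\text{and we set}\qquad y=y(t)=q\sqrt n.$$
Define $T$ by $y(T)=\omega^{100}$. We shall often use that, for $t\le T$,
\begin{equation}\label{eq:basic}
p\le\sqrt{L/n},\qquad t\le p/q\ls1/y(t),\qquad\int_0^Ty\,dt\ls1.
\end{equation}
Divide $[0,T]$ into $O(L)$ intervals, called \emph{epochs}, on each of which $y$ varies by a factor of at most two.

We identify a graph with its adjacency matrix. We write $H(v)$ for the neighbourhood of $v$ in $H$, and $H(S,S')=\sum_{v\in S,\,x\in S'}H_{vx}$ for any matrix $H$. The $\ell^r$-norm of a vector is $|\cdot|_r$.

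\subsection{Steering the process}

\begin{defn}
A \emph{steered process} $(G_t)_{t\ge0}$ starts from the empty graph and adds each open pair $e$ at some rate $\lambda_e=\lambda_e(G_t)\ge0$, where the rates do not all vanish unless $G_t$ is maximal. An open pair is \emph{biased} if $|\lambda_e-1|>\delta$, and the \emph{cost} of the process is
$$\Ex\int_0^\infty\sum_{e\text{ biased}}(2+\lambda_e)\,dt.$$
\end{defn}

\begin{thm}\label{thm:steer}
There is a constant $C_1=C_1(C)$ such that, uniformly over steered processes of cost at most $K/\omega$, with high probability
\begin{equation}\label{eq:goal}
\sum_v\Big|\,|G_\infty(v)|-\sqrt{nL/2}\,\Big|\,\le\,C_1\,n^{3/2}\,\frac{\log L}{\sqrt L}.
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cE$ be the family of maximal triangle-free graphs that violate~\eqref{eq:goal}, and let $\pi(G)$ be the probability that the triangle-free process started from $G$ ends in $\cE$. It suffices to show that $\pi(\emptyset)<\exp(-K/\omega^6)$, so suppose not.

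Consider the steered process with $\lambda_e(G)=\pi(G+e)/\pi(G)$, that is, the Doob transform. It never visits a graph with $\pi(G)=0$, so it ends in $\cE$. Moreover $\sum_e(\lambda_e-1)=0$, where the sum is over open pairs. Summing the increments of $\log\pi(G_t)$ gives
$$\log\frac1{\pi(\emptyset)}=\Ex\int_0^\infty\sum_e\lambda_e\log\lambda_e\,dt=\Ex\int_0^\infty\sum_e\varphi(\lambda_e)\,dt,$$
where $\varphi(\lambda)=\lambda\log\lambda-\lambda+1\ge0$. Since $2+\lambda=O\big(\delta^{-2}\varphi(\lambda)\big)$ when $|\lambda-1|>\delta$, the cost is $O(K/\omega^2)$. This contradicts Theorem~\ref{thm:steer}.
\end{proof}

From now on, fix a steered process of cost at most $K/\omega$. Give each pair an independent Poisson process of intensity one on $[0,\infty)^2$. The coordinates of a \emph{point} are its time and its height, and an open pair $e$ is added to $G$ at a point of height at most $\lambda_e$. All rules refer to the state just before the point.

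A \emph{fault} is a point of height at most $2+\lambda_e$ on a currently biased pair $e$. Let $F$ be the set of pairs that ever have a fault, and let $B$ be the set of their ends. By Markov's inequality, with high probability
\begin{equation}\label{eq:faults}
|F|\le K,\qquad|B|\le2K\qquad\text{and}\qquad\int_0^\infty\#\{\text{biased pairs}\}\,dt\le K.
\end{equation}

\subsection{The shadow process}

The shadow runs until time $T$. It consists of two disjoint graphs, $Q=Q_t$ and $A=A_t$, which imitate the open pairs and the edges of $G_t$. Initially $Q$ is complete and $A$ is empty.

A pair $f\in Q$ is \emph{coupled} if it is open in $G$ and unbiased. Set $\mu_f=\lambda_f$ if $f$ is coupled, and $\mu_f=1$ otherwise. The pair $f\in Q$ \emph{rings} at a point of height at most $\mu_f$, and then moves from $Q$ to $A$. If $f$ was coupled, it enters $G$ at the same moment and is called a \emph{shared} edge. The other edges of $A$ are \emph{virtual}, and the other edges of $G$ are \emph{extra}.

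A \emph{conflict} of $e\in Q$ is a pair $f\in Q$ that forms a triangle with $e$ and an edge $g\in A$. It is \emph{genuine} if $f$ is coupled and $g$ is shared. The number of conflicts of $e=vu$ is $Y_e=(QA)_{vu}+(QA)_{uv}$; this is the central variable of~\cite{Boh,BK,FGM}. While $e\in Q$, set
$$\beta_e(t)=\int_0^t\big(Y_e-2npq\big)\,ds,$$
and freeze $\beta_e$ when $e$ leaves $Q$.

\begin{defn}[Deletion rules]
A pair $e\in Q$ is \emph{suspended} while $|\beta_e|>\xi$. It is \emph{exhausted} once the integral over time of its number of non-genuine conflicts has reached $\delta$.
\begin{itemize}
\item[$(i)$] If $e$ is not suspended and a conflict of $e$ rings, then $e$ is deleted from $Q$, provided that the conflict is genuine or $e$ is exhausted.
\item[$(ii)$] If $e$ is suspended, then it ignores its conflicts, and is instead deleted at rate $2npq$ by an independent clock.
\end{itemize}
\end{defn}

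Artificial deletions have been used before to regularise semi-random constructions, for example in~\cite{CJMS,GW}. Here they have no effect on $G$; they only cause $G$ and its shadow to disagree. Call a pair \emph{irregular} at time $t$ if it lies in $F$, or has been suspended or exhausted by time $t$. We shall show that few pairs are suspended (Proposition~\ref{prop:susp}), that there are few irregular pairs and virtual edges (Proposition~\ref{prop:damage}), and that the shadow leaves little room for edges after time $T$ (Proposition~\ref{prop:end}).

\section{Martingale bounds}\label{sec:mart}

Let $h_e$ be the total rate at which $e$ leaves $Q$. Then
$$M_e(t)=\mathbf 1[e\in Q_t]\exp\Big(\int_0^th_e\,ds\Big)$$
is a martingale. Set $\Qh=qM$. When $f$ rings, let $\Ah_f$ jump from zero to the value that $\Qh_f/\mu_f$ had just before; the compensator of $\Ah_f$ is thus $\int\Qh_f\,ds$.

Let $\chi(x)$ be the point of $[-\xi,\xi]$ nearest to $x$, and set $\ell_e=\chi(\beta_e)$. If $e$ is suspended then $h_e-2npq=O(1)$ and $\ell_e'=0$. Otherwise $h_e-2npq=\ell_e'+O(\delta Y_e+1)$, apart from the conflicts that $e$ ignores, and these contribute $O(\delta)$ in total. Hence, as long as every $Y_e\ls y$, we have $\int_0^th_e=np^2+\ell_e+\Ot(\delta)$. Since $\xi^2=\delta$, it follows that
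\begin{equation}\label{eq:weights}
\Qh_e=\big(1+\ell_e+\Ot(\delta)\big)Q_e\qquad\text{and}\qquad\Ah_e=\big(1+\ell_e+\Ot(\delta)\big)A_e.
\end{equation}
The aim of this section is the following proposition. Write $\gamma=\gamma(t)=y^{-1/3}$, and note that $\gamma\le\delta$.

\begin{prop}\label{prop:pseudo}
With high probability, the following hold for all $t\le T$, all vertices $u\ne v$, all sets $S,S'\subseteq[n]$ and both $\eta\in\{\gamma,1\}$.
\begin{itemize}
\item[$(a)$] $\sum_x\Qh_{vx}=(1+\Ot(\gamma))qn$ and $\sum_x\Ah_{vx}=pn+\Ot(\gamma\sqrt n)$.
\item[$(b)$] $(QQ)_{vu}\ls y^2$, $(QA)_{vu}\le Ly$ and $(AA)_{vu}\ls1$. If $vu\in Q$ then $(\Qh\Ah)_{vu}=npq+\Ot(\gamma y)$.
\item[$(c)$] $\big|\Ah(S,S')-p|S||S'|\big|\ls\eta|S||S'|/\sqrt n+(|S|+|S'|)/\eta$.
\item[$(d)$] $\Qh(S,S')-q|S||S'|\ls\eta q|S||S'|+(|S|+|S'|)/\eta$.
\item[$(e)$] $|A_t(v)|=\int_0^t|Q_s(v)|\,ds+\Ot(\delta\sqrt n)$.
\end{itemize}
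\end{prop}

\subsection{Two general lemmas}

Each process below is the sum of a compensated jump martingale and the integral of a \emph{drift}. Its \emph{variance rate} is the sum, over possible jumps, of the rate times the square of the jump. We use Freedman's inequality~\cite{F} in its continuous-time form: if such a martingale starts at zero and has upward jumps at most $b$, then the probability that it reaches $a$ while its integrated variance rate is at most $V$ is at most $\exp\big(-a^2/2(V+ab)\big)$.

Recall also that if a counting process $N$ has compensator $\Lambda$, then $z^Ne^{(1-z)\Lambda}$ is a supermartingale for each $z\ge0$. Hence, for $0\le z\le1$,
\begin{equation}\label{eq:count}
\Pr\big(N>2\Lambda+L^2\text{ at some time}\big)\le e^{-L^2},\qquad\Pr\big(N_t\le a,\ \Lambda_t\ge b\big)\le z^{-a}e^{-(1-z)b}.
\end{equation}

\begin{lemma}\label{lem:conc}
Let $t\le T$, $\gamma(t)\le\eta\le1$, $b>0$ and $x\ge1$. Suppose that $Z\ge0$ has a deterministic initial value and, up to a stopping time $\sigma\le t$, has upward jumps $\ls b$, variance rate $\ls byZ$ and drift $\ls\omega Z$. Then, with probability at least $1-2e^{-x}$,
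$$Z-Z(0)\le\eta Z(0)+\Ot(bx/\eta)\qquad\text{on }[0,\sigma].$$
If also the downward jumps are $\ls b$ and the drift is non-negative, then the same holds for $|Z-Z(0)|$.
\end{lemma}

\begin{proof}
Set $a=\eta Z(0)+L^cbx/\eta$, for a large absolute constant $c$. Until $Z$ exceeds $Z(0)+a$ we have $Z\le2a/\eta$. By~\eqref{eq:basic}, the total drift up to then is $\ls\omega y(t)^{-2/3}a$, and so is at most $a/2$, and the total variance is $\ls ab/\eta$. Now apply Freedman's inequality.
\end{proof}

\begin{lemma}\label{lem:excess}
Suppose that $H(S,S')\le a|S||S'|+b(|S|+|S'|)$ for all $S,S'$. Then every vector $w\ge0$ satisfies
$$\sum_v\big((Hw)_v-a|w|_1-b|w|_\infty\big)_+\le b|w|_1.$$
\end{lemma}

\begin{proof}
Let $S$ be the set on which the summand is positive. Apply the hypothesis with $S'=\{w>s\}$ and integrate over $0<s<|w|_\infty$.
\end{proof}

\subsection{The proof of Proposition~\ref{prop:pseudo}}

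Stop the shadow if $(QA)_{vu}\ge Ly$ or $(AA)_{vu}\ge\omega$ for some $u\ne v$. We prove the estimates up to and including this time, and they will show that it does not occur. We may therefore use~\eqref{eq:weights}, and assume that each ring deletes $\ls y$ pairs. Each application of Lemma~\ref{lem:conc} is made once per epoch, with $t$ the end of the epoch.

Set $\bar p=2p(T)$, and consider the non-negative martingales
$$N^0_f=M_f\qquad\text{and}\qquad N^1_f=\big(\Ah_f+(\bar p-p)M_f\big)/\bar p.$$
Both start at $1$ and are $\Theta(1/q)$ while $f\in Q$, and $N^1_f\ls\sqrt n=y/q$ always. Each of them drops to zero at rate $\ls y$, and $N^1_f$ is multiplied by $\ls y$ at rate $O(1)$. So if $Z$ is a sum of these variables, or of products of two of them, and its jumps are $\ls b$ in both directions, then its variance rate is $\ls byZ$.

\emph{Parts $(a)$, $(c)$ and $(e)$.} The martingale $N^i(S,S')$ has jumps $\ls\sqrt n$. Apply Lemma~\ref{lem:conc} with $x=L^2(|S|+|S'|)$, take a union bound, and note that $\Ah=\bar pN^1-(\bar p-p)N^0$. This gives $(c)$. Taking $S=\{v\}$, $S'=[n]$ and $x=L^2$ gives $(a)$. Part $(e)$ follows from Freedman's inequality, since $|A(v)|$ increases at rate $(1+O(\delta))|Q(v)|$ and $\int_0^T|Q(v)|\ls\sqrt n$.

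\emph{Part $(b)$.} For $ij\in\{00,01,11\}$, let $Z^{ij}=\sum_{x\ne u,v}N^i_{vx}N^j_{xu}$. Drift arises only from rings that change both factors of a term. Such a ring is either at a pair $xz$ with $z\in A(v)\cap A(u)$, or, if $vu\in A$, at $vx$ or $xu$. Thus the drift is at most $O(\omega Z^{ij})$, and is non-negative while $vu\notin A$.

The ring of $vu$ can only decrease $Z^{ij}$, and we omit this one jump. Doing so adds a drift between $0$ and $2Z^{ij}$, and produces a process that is at least $Z^{ij}$, with equality while $vu\notin A$.

Any other event changes at most two terms, unless it is a ring at a pair $vz$ or $uz$. A ring at $vz$ changes the term $z$ and destroys terms with $x\in Q(v)\cap A(z)$. There are $\ls y$ such $x$, of which at most $\omega$ have $xu\in A$. The same holds with $u$ and $v$ exchanged. Hence the jumps of $Z^{00}$ and $Z^{01}$ are $\ls y/q^2+\omega\sqrt n/q\ls\omega n/y$, and those of $Z^{11}$ are $\ls n$.

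Apply Lemma~\ref{lem:conc} with $x=L^2$. We obtain $Z^{11}\ls n$ and $Z^{00},Z^{01}\le(1+\Ot(\gamma))n$, with matching lower bounds on $Z^{00}$ and $Z^{01}$ while $vu\notin A$. Since $(\Qh\Ah)_{vu}=q\big(\bar pZ^{01}-(\bar p-p)Z^{00}\big)$, this proves $(b)$. In fact it gives $(QA)_{vu}=O(\sqrt Ly)$ and $(AA)_{vu}\ls1$, so the shadow is not stopped.

\emph{Part $(d)$.} Suppose first that $|S|,|S'|\le\sqrt n$, and stop also if $(c)$ fails. The martingale $Z=M(S,S')$ has no upward jumps. Let $W\subseteq Q$ be the graph of the pairs that contribute to it. For $z\in Q(v)$, a ring at $vz$ deletes at most $X_{vz}:=|A(z)\cap W(v)|$ pairs of $W$ at $v$. By $(b)$,
$$X_{vz}\ls y\qquad\text{and}\qquad\sum_{z\in Q(v)}X_{vz}\ls y|W(v)|.$$
Since $|W(v)|\le2\sqrt n$, part $(c)$ with $\eta=1$ and Lemma~\ref{lem:excess} give $\sum_z(X_{vz}-a)_+\ls|W(v)|$ for some $a\ls1$. It follows that $\sum_{z\in Q(v)}X_{vz}^2\ls y|W(v)|$, so the variance rate of $Z$ is $\ls y|W|/q^2\ls yZ/q$. Lemma~\ref{lem:conc}, with $b=1/q(t)$ and $x=L^2(|S|+|S'|)$, now gives $(d)$.

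For larger sets, split $S$ and $S'$ into as few parts of size at most $\sqrt n$ as possible, and sum. The additional error is $\ls|S||S'|/(\eta\sqrt n)\le\eta q|S||S'|$. \qed

\section{Self-correction, and mixing in neighbourhoods}\label{sec:self}

Let $\cS_t$ be the set of pairs that have been suspended by time $t$.

\begin{prop}\label{prop:susp}
With high probability, $|\cS_t|\ls n^{3/2}y(t)^{-7}$ for every $t\le T$.
\end{prop}

The idea is that, by mixing, $\beta_{vu}$ is close to a sum of errors in the degrees of $v$ and $u$, and these errors correct themselves. Mixing and self-correction are the key mechanisms in~\cite{BK,FGM} too, where they are established by counting ladder-like structures. We use an $\ell^r$-norm instead. A closely related reduction, from a walk on edges to averages over stars, is used for triangle removal by Keevash~\cite{Kee}; see also~\cite{OAI}.

We begin by converting discrepancy into a norm bound, in the spirit of~\cite{BL}.

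\begin{lemma}\label{lem:norm}
Let $r\ge2$, $\kappa>0$ and $0<\gamma\le1/2$. Suppose that a matrix $H$ with at most $n$ rows and columns satisfies
$$|H(S,S')|\le\min\big\{|S|,\ \kappa|S'|,\ \gamma(|S|+\kappa|S'|)\big\}$$
for all sets $S$ of rows and $S'$ of columns. Then $|Hf|_r\ls(\gamma\kappa)^{1/r}|f|_r$ for all $f$, uniformly in $r$.
\end{lemma}

\begin{proof}
Considering which of $|S|$ and $\kappa|S'|$ is larger, and taking a weighted geometric mean of two of the bounds, we get $|H(S,S')|\le(2\gamma\kappa)^{1/r}|S|^{1-1/r}|S'|^{1/r}$. If $f_1\ge f_2\ge\dots\ge0$, then $f_i\le i^{-1/r}|f|_r$, and so
$$\int_0^\infty|\{f>s\}|^{1/r}\,ds\le\sum_if_i\,i^{1/r-1}\le(1+L)|f|_r.$$
The same holds for the dual exponent. Decompose the positive and negative parts of $f$ and $g$ into level sets to bound $\langle g,Hf\rangle$, and use duality.
\end{proof}

\subsection{The linearised equation}

Fix the end $t$ of an epoch, and an even integer $r$ with $y(t)^{10}\le\omega^r\le y(t)^{11}$. Let $\sigma$ be the first time at which an estimate of Proposition~\ref{prop:pseudo} fails, or $t$ if this is earlier. For $s<\sigma$ and $vu\in Q_s$, define
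\begin{equation}\label{eq:R}
R_{vu}(s)=\sum_{x\in Q(v)}(\Ah_{xu}-p)\Qh_{vx}\ell_{vx}+\sum_{x\in A(u)}(\Qh_{vx}-q)\Ah_{xu}\ell_{xu},
\end{equation}
and otherwise set $R_{vu}(s)=0$. Set also
$$\rho_{vu}(s)=\delta+\int_0^s\big(|R_{vu}|+|R_{uv}|\big)\qquad\text{and}\qquad D_v(s)=\int_0^s\big(|Q(v)|-qn\big).$$
By~\eqref{eq:weights} and Proposition~\ref{prop:pseudo}$(a)$, $(b)$ and $(e)$, for $s<\sigma$ and $vu\in Q_s$ we have
\begin{align}
D_v'&=-\sum_x\Qh_{vx}\ell_{vx}+\Ot(\delta qn),\label{eq:D}\\
D_u&=-\sum_x\Ah_{xu}\ell_{xu}+\Ot(\delta\sqrt n),\nonumber\\
(QA)_{vu}-npq&=-\sum_x\Qh_{vx}\Ah_{xu}(\ell_{vx}+\ell_{xu})+\Ot(\delta y)=pD_v'+qD_u-R_{vu}+\Ot(\delta y).\nonumber
\end{align}
Add the last equation to its mirror image and integrate. Since $(pD_v)'=pD_v'+qD_v$, we obtain
\begin{equation}\label{eq:beta}
\beta_{vu}=p(D_v+D_u)+\Ot(\rho_{vu}).
\end{equation}

For a random function $f$ on ordered pairs, define the seminorm
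$$\|f\|=\Big(n^{-2}\,\Ex\sum_{v\ne u}M_{vu}(\sigma)|f_{vu}|^r\Big)^{1/r}.$$
Since $M$ is a martingale, if $f$ is determined at time $s$ and vanishes unless $s<\sigma$, then
\begin{equation}\label{eq:transfer}
\Ex\sum_{(v,u)\,:\,vu\in Q_s}|f_{vu}|^r=(1+o(1))\,q(s)n^2\|f\|^r.
\end{equation}
Finally, let $\beta^*_e=\sup_{s\le\sigma}|\beta_e(s)|$ and $\Phi=\|\beta^*\|$. Note that $\Phi<\infty$ and $|\ell_e|\le|\beta_e|$.

\begin{lemma}[Mixing]\label{lem:mix}
$\|R(s)\|\ls\omega^{-1/33}y(s)\Phi$ for every $s\le t$.
\end{lemma}

\begin{lemma}[Self-correction]\label{lem:self}
$\Phi\ls\|\rho(\sigma)\|$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
Let $s<\sigma$; the letters $(a)$--$(d)$ refer to Proposition~\ref{prop:pseudo}. For the first sum in~\eqref{eq:R}, fix $v$ and consider $H_{ux}=\Ah_{xu}-p$ for $u,x\in Q(v)$. By $(a)$ and $(b)$, its absolute row and column sums are $\ls y$. By $(c)$, we have $|H(S,S')|\ls\gamma y(|S|+|S'|)$. So Lemma~\ref{lem:norm} applies, with $\kappa=1$, after dividing $H$ by $L^{O(1)}y$.

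For the second sum, fix $u$ and consider $H_{vx}=(\Qh_{vx}-q)\Ah_{xu}$ for $v\in Q(u)$ and $x\in A(u)$. By $(a)$ and $(b)$, its absolute row sums are $\ls y$, its absolute column sums are $\ls y^2$, and its signed row sums are $\Ot(\gamma y)$. Applying $(d)$ to the level sets of the weights $\Ah_{xu}\le2$ gives the one-sided bound
$$H(S,S')\ls\gamma y(|S|+|S'|).$$
If $|S|\le\gamma qn$, then $-H(S,S')\le2q|S||S'|\le2\gamma y^2|S'|$. Otherwise $|S|\ge\sqrt n$, so $|A(u)|\ls|S|$ and
$$-H(S,S')=H\big(S,A(u)\setminus S'\big)-H\big(S,A(u)\big)\ls\gamma y|S|.$$
So Lemma~\ref{lem:norm} applies again, this time with $\kappa=y$.

Summing over $v$ in the first case and over $u$ in the second, we obtain
$$\sum_{v\ne u}|R_{vu}|^r\le\big(L^{O(1)}\gamma^{1/r}y\big)^r\Big(\sum_{e\in Q_s}|\ell_e|^r+y\sum_{e\in A_s}|\ell_e|^r\Big).$$
Take expectations on the event $s<\sigma$. By~\eqref{eq:transfer}, the sum over $Q_s$ contributes $O(qn^2\Phi^r)$. Pairs enter $A$ at rate at most two, with $\ell_e$ frozen, so the sum over $A_s$ has expectation $O(pn^2\Phi^r)$. Since $yp\ls q$ and $\gamma(s)^{1/r}\le y(t)^{-1/(3r)}\le\omega^{-1/33}$, the lemma follows from~\eqref{eq:transfer}.
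\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:self}]
As $\chi$ is $1$-Lipschitz, \eqref{eq:D} and~\eqref{eq:beta} give
\begin{equation}\label{eq:ode}
D_v'=-\sum_u\Qh_{vu}\,\chi\big(pD_v+pD_u\big)+g_v,\qquad\text{where}\quad|g_v|\ls\sum_{u\in Q(v)}\rho_{vu}.
\end{equation}
Since $r$ is even, $D_v^{r-1}+D_u^{r-1}$ has the same sign as $\chi(pD_v+pD_u)$. By the symmetry of $\Qh$, the first term of~\eqref{eq:ode} therefore makes a non-positive contribution to the derivative of $\sum_vD_v^r$. Hence $|D(s)|_r\le I:=\int_0^\sigma|g|_r$ for all $s\le\sigma$.

The row sums of $p\Qh$ are $\ls y$, so~\eqref{eq:ode} also gives $|D'|_r\ls y|D|_r+|g|_r$. Integrating, we see that $D^*_v:=\sup_{s\le\sigma}|D_v(s)|$ satisfies $|D^*|_r\ls I$.

By H\"older's inequality and~\eqref{eq:transfer},
$$\big(\Ex\,\mathbf 1[s<\sigma]\,|g(s)|_r^r\big)^{1/r}\ls n^{1/r}q(s)n\,\|\rho(\sigma)\|,$$
and so, by Minkowski's inequality, $\big(n^{-1}\Ex|D^*|_r^r\big)^{1/r}\ls\sqrt n\,\|\rho(\sigma)\|$. Finally, $\sum_uM_{vu}(\sigma)\le2n$ for every $v$, because $M$ has no upward jumps, and~\eqref{eq:beta} gives $\beta^*_{vu}\ls(D_v^*+D_u^*)/\sqrt n+\rho_{vu}(\sigma)$. The lemma follows.
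\end{proof}

\subsection{The proof of Proposition~\ref{prop:susp}}

By the two lemmas and~\eqref{eq:basic}, we have $\Phi\ls\delta+\omega^{-1/33}\Phi$, and hence $\Phi\ls\delta$. Consider the pairs that are first suspended in the epoch ending at $t$, and before $\sigma$. Such a pair has $\beta_e^*\ge\xi$, and has $M_e\ge1/(4q(t))$ at the moment of suspension. By optional stopping, their expected number is at most
$$4q(t)n^2(\Phi/\xi)^r\le4q(t)n^2\omega^{-0.9r}\le4n^{3/2}y(t)^{-8}.$$
Now apply Markov's inequality to each epoch, and use Proposition~\ref{prop:pseudo}. \qed

\section{Independent sets}\label{sec:indep}

Neighbourhoods in a triangle-free graph are independent, and we exploit this twice. The first bound is crude, but it applies to every vertex of the steered process.

\begin{lemma}\label{lem:nbhd}
With high probability, $|G_\infty(z)\setminus B|\le L^3\sqrt n$ for every vertex $z$.
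\end{lemma}

The second bound will control what happens after time $T$. Define $T'<T$ by $y(T')=\omega^{110}$, and set
$$p_*=p(T'),\qquad d=np_*,\qquad\psi=p_*d\le L,\qquad k=\Big\lceil\frac{224\log\omega}{p_*}\Big\rceil=\Theta\Big(\frac{\sqrt n\log L}{\sqrt L}\Big).$$

\begin{prop}\label{prop:end}
With high probability there is no vertex $v$ for which some independent set of $A_T$ contains $k$ vertices of $Q_T(v)$ and all but at most $\xi\sqrt n$ vertices of $A_T(v)$.
\end{prop}

\subsection{The first few edges}

The next argument is a variant of that of Erd\H{o}s~\cite{E61}; see also~\cite{ESW}.

\begin{proof}[Proof of Lemma~\ref{lem:nbhd}]
Let $t_0=1/(L\sqrt n)$, and let $\Gamma$ be the binomial random graph of pairs with a point in $[0,t_0]\times[0,2]$. By Chernoff's inequality, with high probability $\Gamma$ has maximum degree at most $\sqrt n$ and $\Gamma(S,S')\le8t_0|S||S'|+6L(|S|+|S'|)$ for all $S,S'$. By Lemma~\ref{lem:excess}, every set $S$ of size $s=\lceil L^3\sqrt n\rceil$ then satisfies
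$$\sum_z|\Gamma(z)\cap S|^2=O\big(nL^4+\sqrt nLs\big)=o(s^2).$$
Suppose that such a set avoids $B$ and is independent in $G_\infty$. Every edge of $G_{t_0}$ meeting $S$ lies in $\Gamma$, so at least $s^2/4$ pairs in $S$ are open throughout $[0,t_0]$. Yet no open pair in $S$ receives a point of height at most $1/2$, since this would create an edge or a fault. For a fixed $S$, by~\eqref{eq:count}, these two things both happen with probability at most $\exp(-t_0s^2/8)=o(n^{-s})$.
\end{proof}

\subsection{The last few edges}

We adapt the first moment calculation used for the maximum degree in~\cite[Section~7]{FGM}. In our setting no vertex other than $v$ has many neighbours in the relevant set, which makes the argument much shorter.

\begin{lemma}\label{lem:open}
With high probability the following holds for all $t\le T'$ and all $J'\subseteq J\subseteq[n]$ with $|J|\le2d$. Let $\cJ=\binom J2\setminus\binom{J'}2$. If no ring up to time $t$ has removed more than $\omega^{101}$ pairs of $\cJ$ from $Q$, then $|\cJ\cap Q_t|\ge q\big(|\cJ|-\Ot(\xi n)\big)$.
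\end{lemma}

\begin{proof}
Stop if Proposition~\ref{prop:pseudo} fails, so that $Z=\sum_{e\in\cJ}M_e\ls n$ by part $(d)$. Write $Z-|\cJ|$ as the compensated sum of the jumps that remove more than $\omega^{101}$ pairs, plus the compensated sum of the others. The first part is non-negative until it jumps. The second has jumps $\ls\omega^{101}/q(T')=\omega^{-9}\sqrt n$, and total variance $\ls\omega^{-9}n^{3/2}$. By Freedman's inequality, it falls to $-\xi n$ with probability at most $\exp(-\omega^6\sqrt n)$. Now use~\eqref{eq:weights} and a union bound over the at most $n^{4d}$ choices of $(J',J)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:end}]
Set $m=\lceil L^3\rceil$ and $j=\lfloor(1-L^{-3})d/m\rfloor$, and define times $s_0<\dots<s_m$ by $p(s_i)=ip_*/m$. Assume the conclusions of Proposition~\ref{prop:pseudo} and Lemma~\ref{lem:open}, and suppose that there is a vertex $v$ as in the statement.

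We have $|A(v)|=pn+\Ot(\xi\sqrt n)$ at all times. So $A_T$ has an independent set $J=I\cup S$, where $S\subseteq Q_T(v)$ has size $k$, and $I=I_1\cup\dots\cup I_m$, with $I_i$ consisting of $j$ vertices $x$ such that $vx$ rang during $(s_{i-1},s_i]$. Let $\cJ_i$ be the set of pairs contained in $J$ but not in $I_1\cup\dots\cup I_i$.

Up to time $s_i$, a ring at a pair containing $v$ removes no pair of $\cJ_i$. Any other ring removes $\ls\omega^{100}$ of them, since $|A_T(z)\cap J|\ls y(T)$ for every $z\ne v$, by Proposition~\ref{prop:pseudo}$(b)$. So Lemma~\ref{lem:open} applies to $\cJ_i$ during $(s_{i-1},s_i]$. The total rate of rings inside $J$, integrated over $[0,T']$, is therefore at least
$$(1-\delta)\frac{p_*}m\sum_{i=1}^m\big(|\cJ_i|-\Ot(\xi n)\big)=p_*\Big(\frac{d^2}3+dk+\frac{k^2}2\Big)-O\Big(\frac d{L^2}\Big).$$
The corresponding integral for the pairs $vx$ with $x\notin I$ is $d-\Ot(\xi\sqrt n)$, and these pairs ring $|A_{T'}(v)|-mj\le2d/L^3$ times. Thus both of the following events occur.
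\begin{itemize}
\item[$(i)$] For each $i$ and $x\in I_i$, the pair $vx$ has a point in $(s_{i-1},s_i]\times[0,1+\delta]$.
\item[$(ii)$] By time $T'$, the pairs inside $J$ and the pairs $vx$ with $x\notin I$ ring at most $2d/L^3$ times, while their integrated rate is at least $\Lambda=d+d\psi/3+k\psi+p_*k^2/2-O(d/L^2)$.
\end{itemize}

We now take a union bound. Since $s_i-s_{i-1}\le(p_*/m)e^{\psi i^2/m^2}$, the probability of $(i)$, summed over $I_1,\dots,I_m$, is at most
$$\prod_{i=1}^m\Big(\frac{en}j\cdot\frac{(1+\delta)p_*}m\,e^{\psi i^2/m^2}\Big)^j=\exp\Big(d+\frac{d\psi}3+O\Big(\frac d{L^2}\Big)\Big).$$
Reveal at time zero all the points of the pairs $vx$ with $x\in I$. This determines $(i)$, and leaves the Poisson processes of the pairs in $(ii)$ untouched. By~\eqref{eq:count} with $z=L^{-3}$, the conditional probability of $(ii)$ is at most $\exp(-\Lambda+O(d/L^2))$. Sum over $v$ and $S$, and recall that $e^{-\psi}=\omega^{110}/\sqrt n$. The total is at most
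$$ne^{O(d/L^2)}\Big(\frac{en}k\,e^{-\psi-p_*k/2}\Big)^k\le ne^{O(d/L^2)}\omega^{-k}=o(1),$$
as required.
\end{proof}

\section{Containing the damage}\label{sec:damage}

An extra edge closes pairs in $G$ which remain in $Q$. These become non-genuine conflicts, which exhaust other pairs, and those may in turn become extra edges. In this section we show that this cascade stays small.

\begin{prop}\label{prop:damage}
With high probability, at time $T$ the number of irregular pairs and the number of virtual edges are both $\ls\omega^6K\sqrt n$.
\end{prop}

We first list the ways in which the two processes can disagree.

\begin{obs}\label{obs}
The following hold at every time $t\le T$.
\begin{itemize}
\item[$(a)$] A pair that is open in $G_t$ but is not in $Q_t$ is irregular.
\item[$(b)$] An extra edge outside $F$ was added at a point of height at most two, after it had been suspended or exhausted.
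\item[$(c)$] If $vx\in Q_t$ is uncoupled, then it is biased, or lies in $\cS_t$, or is an extra edge, or $G_t$ contains a path $vzx$ with at least one extra edge.
\end{itemize}
\end{obs}

\begin{proof}
For $(a)$, consider how the pair left $Q$. If it rang, then it was uncoupled though open in $G$, so it was biased and the point was a fault. If it was deleted by a conflict, then the conflict was not genuine, so the pair was exhausted. Otherwise it was suspended.

For $(b)$, the edge was unbiased when it was added. It was not then in $Q$, since it is not shared, so $(a)$ applies.

For $(c)$, suppose that $vz$ and $zx$ are both shared. When the later of them rang, it was a genuine conflict of $vx$. So $vx$ survived only because it was suspended.
\end{proof}

\subsection{Heavy vertices}

Let $w_t(v,x)$ be the amount of time in $[0,t]$ during which $vx$ lies in $Q$ and is uncoupled. Set $\Delta=\omega^{-3}\sqrt n$. A vertex $v$ becomes \emph{heavy} at the time $\tau_v$ when $\sum_xw_t(v,x)$ reaches $\Delta$, and is \emph{light} before then. Define
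$$\bar w_t(v)=\sum_xw_{\min\{t,\tau_v\}}(v,x)\le\Delta\qquad\text{and}\qquad W_t=\sum_v\bar w_t(v).$$
We shall also need the following notation.
\begin{itemize}
\item $\cX_t$ is the set of pairs that became exhausted by time $t$, while both ends were light.
\item $E_t$ is the graph of extra edges of $G_t$ that lie in $F\cup\cS_t\cup\cX_t$.
\item $V_t(u)$ is the set of vertices joined to $u$ by a virtual edge at time $\min\{t,\tau_u\}$.
\item $\zeta_t(v)$ is the number of vertices $z$ with $\tau_z<t$ and $vz\in Q_{\tau_z}$, and $\zeta'_t(v)$ is the number of these for which $vz$ has a point in $(\tau_z,t]\times[0,2]$.
\end{itemize}
By Observation~\ref{obs}$(b)$, an extra edge $vz\notin E_t$ became exhausted when one of its ends was heavy. If $v$ was light at that moment, then $z$ is counted by $\zeta_t'(v)$.

By the first bound in~\eqref{eq:count}, with high probability, for all $t\le T$ and all $v$,
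\begin{equation}\label{eq:poisson}
|V_t(v)|\le2\bar w_t(v)+L^2,\quad\zeta'_t(v)\le4T\zeta_t(v)+L^2,\quad|E_t|\le|F|+|\cS_t|+4t|\cX_t|+L^2.
\end{equation}
The rest of the argument is deterministic. We assume~\eqref{eq:faults}, \eqref{eq:poisson}, and the conclusions of Propositions~\ref{prop:pseudo} and~\ref{prop:susp} and Lemma~\ref{lem:nbhd}.

Let $\theta=\int_0^TQ_s\,ds$ be the matrix of lifetimes. Proposition~\ref{prop:pseudo}$(c)$ and $(d)$ with $\eta=1$ give
\begin{equation}\label{eq:upper}
\begin{aligned}
A_T(S,S')&\ls|S||S'|/\sqrt n+|S|+|S'|,\\
Q_s(S,S')&\ls q(s)|S||S'|+|S|+|S'|,\\
\theta(S,S')&\ls|S||S'|/\sqrt n+T\big(|S|+|S'|\big).
\end{aligned}
\end{equation}
The factor $T\ls\omega^{-100}$ in the last line, and the factor $t$ in~\eqref{eq:poisson}, are what make the cascade die out.

\begin{lemma}\label{lem:light}
For every $t\le T$, we have $|\cX_t|\ls\omega^2W_t+n$ and $|E_t|\ls\big(K\sqrt n+\omega^2W_t\big)/y(t)$.
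\end{lemma}

\begin{proof}
A non-genuine conflict involves an uncoupled pair or a virtual edge. So each pair in $\cX_t$ can be ordered as $(v,u)$ in such a way that
$$\sum_xw_{\min\{t,\tau_v\}}(v,x)\,(A_T)_{xu}\ge\delta/4\qquad\text{or}\qquad\theta\big(\{v\},V_t(u)\big)\ge\delta/4.$$
Apply Lemma~\ref{lem:excess} and~\eqref{eq:upper}, with $v$ fixed in the first case and $u$ fixed in the second. In both cases the threshold $a|w|_1+b|w|_\infty$ is $\ls\Delta/\sqrt n+T$, and so is at most $\delta/8$. Hence each $v$ has $\ls\bar w_t(v)/\delta$ partners of the first kind, and each $u$ has $\ls T|V_t(u)|/\delta\le|V_t(u)|$ partners of the second kind. Summing gives the bound on $|\cX_t|$. The bound on $|E_t|$ follows from~\eqref{eq:poisson}, since $|F|+|\cS_t|\ls K\sqrt n/y(t)$.
\end{proof}

\begin{lemma}\label{lem:heavy}
For every $t\le T$, at most $\omega^6K/y(t)$ vertices are heavy at time $t$, and $W_t\ls K\sqrt n$.
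\end{lemma}

\begin{proof}
The first statement can first fail only at one of the finitely many times $\tau_v$. So it suffices to prove both statements at time $t$, assuming the first at all earlier times. Write $y=y(t)$, $E=E_t$ and $U=\{z:\tau_z<t\}$, so that $|U|\le\omega^6K/y\le K$.

Say that a function on the vertices has \emph{type} $(a,b)$ if it is at most $f_1+f_2$, where $f_1,f_2\ge0$, $|f_1|_\infty\ls a$ and $|f_2|_1\ls b$. By~\eqref{eq:upper} and Lemma~\ref{lem:excess}, for any set $S$ the functions $A_T(\{v\},S)$, $Q_s(\{v\},S)$ and $\theta(\{v\},S)$ of $v$ have types
\begin{equation}\label{eq:types}
\big(|S|/\sqrt n+1,\,|S|\big),\qquad\big(q(s)|S|+1,\,|S|\big)\qquad\text{and}\qquad\big(|S|/\sqrt n+T,\,T|S|\big),
\end{equation}
respectively.

\medskip\noindent\textbf{Claim:} $\bar w_t$ has type $\big(K/\sqrt n,\ K\sqrt n/y+|E|\big)$.

\begin{proof}[Proof of claim]
Let $vx\in Q_s$ be uncoupled at a time $s<\min\{t,\tau_v\}$. An extra edge of $G_s$ whose ends are both light at time $s$ belongs to $E$. So, by Observation~\ref{obs}$(c)$, one of the following four cases holds. We bound the contribution of each to $\bar w_t(v)$. Write $S_z=G_\infty(z)\setminus B$, and recall that $|S_z|\ls\sqrt n$.

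\smallskip\noindent\emph{Case 1: $x\in U\cup B$.} The contribution is at most $\theta(\{v\},U\cup B)$, which has type $(K/\sqrt n,K)$.

\smallskip\noindent\emph{Case 2: $vx$ is biased or lies in $\cS_t\cup E$.} By~\eqref{eq:faults}, the contribution summed over $v$ is $O(K+|\cS_t|+|E|)\ls K\sqrt n/y+|E|$.

\smallskip\noindent\emph{Case 3: $x\notin B$, and $G_s$ has a path $vzx$ with one edge in $E$ and the other shared or in $E$.} By Proposition~\ref{prop:pseudo}$(b)$, an edge of $E$ forms a triangle with a shared edge and a pair of $Q_s$ in $\ls y(s)$ ways. By~\eqref{eq:basic}, the paths with a shared edge therefore contribute $\ls|E|$ in total. By~\eqref{eq:upper}, the other paths contribute at most
$$\sum_z\theta\big(E(z),E(z)\cap S_z\big)\ls\sum_z|E(z)|=2|E|.$$

\smallskip\noindent\emph{Case 4: $x\notin B$, and $G_s$ has a path $vzx$ with $z\in U$.} Let $\nu(v)$ be the number of $z\in U$ that are joined to $v$ in $G$ before time $\min\{t,\tau_v\}$. Each such $z$ contributes at most $\theta(\{v\},S_z)$, which has type $(1,T\sqrt n)$. The contribution is therefore at most $\Ot(\nu(v))$, plus a function whose sum is $\ls T\sqrt n|U|\ls K\sqrt n/y$. Moreover,
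$$\nu(v)\le A_T(\{v\},U)+|E(v)|+\zeta'_t(v).$$
To bound the last term, consider an epoch starting at time $s_0$, and let $U'$ be the set of vertices of $U$ that became heavy during it. These contribute at most $Q_{s_0}(\{v\},U')$ to $\zeta_t(v)$, and $q(s_0)|U'|\ls\omega^6K/\sqrt n$ by our assumption. By~\eqref{eq:types}, summed over the epochs, $\zeta_t$ has type $(\omega^6K/\sqrt n,K)$. Since $T\omega^6\le1$, it follows from~\eqref{eq:poisson} and~\eqref{eq:types} that $\nu$ has type $(K/\sqrt n,K+|E|)$.
\end{proof}

Summing the claim over $v$ and using Lemma~\ref{lem:light}, we get $W_t\ls K\sqrt n+\omega^2W_t/y$, and hence $W_t\ls K\sqrt n$. Therefore $|E|\ls\omega^2K\sqrt n/y$, and $\bar w_t$ has type $(K/\sqrt n,\ \omega^2K\sqrt n/y)$. A vertex that is heavy at time $t$ has $\bar w_t(v)=\Delta=\omega^{397}K/\sqrt n$. The number of such vertices is thus $\ls\omega^2K\sqrt n/(y\Delta)=\omega^5K/y$, and so is at most $\omega^6K/y$.
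\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:damage}]
By Lemmas~\ref{lem:light} and~\ref{lem:heavy}, $|F\cup\cS_T\cup\cX_T|\ls\omega^2K\sqrt n$. Every other irregular pair has a heavy end $z$ and lies in $Q_{\tau_z}$. We have $|Q_{\tau_z}(z)|\ls y(\tau_z)\sqrt n$, so by Lemma~\ref{lem:heavy} each epoch accounts for $\ls\omega^6K\sqrt n$ such pairs.

By~\eqref{eq:poisson}, there are $\ls W_T+n\ls K\sqrt n$ virtual edges at light vertices. There are at most $K$ heavy vertices, and each has degree $\ls\sqrt n$ in $A_T$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:steer}}

Assume the conclusions of Propositions~\ref{prop:pseudo}, \ref{prop:end} and~\ref{prop:damage}. Every edge of $A_T$ is virtual or lies in $G_\infty$. By Observation~\ref{obs}, every edge of $G_\infty$ lies in $A_T\cup Q_T$ or is irregular at time $T$. Since $|A_T(v)|=np(T)+\Ot(\xi\sqrt n)$ for every $v$, it follows that
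\begin{equation}\label{eq:final}
\sum_v\big|\,|G_\infty(v)|-np(T)\big|\le\sum_v|G_\infty(v)\cap Q_T(v)|+\Ot(\xi n^{3/2}).
\end{equation}

Let $J(v)=A_T(v)\cup Q_T(v)$, and call $v$ \emph{bad} if $J(v)\cup\{v\}$ spans more than $\xi\sqrt n$ virtual edges. By Proposition~\ref{prop:pseudo}$(b)$, each pair lies in $\ls\omega^{200}$ of these sets. So there are $\ls\omega^{207}K$ bad vertices, and they contribute $\ls\omega^{307}K\sqrt n\le\xi n^{3/2}$ to the sum on the right of~\eqref{eq:final}.

Now suppose that $v$ is not bad. Remove from $J(v)$ one end, other than $v$, of each virtual edge in $J(v)\cup\{v\}$. Then remove all vertices outside $G_\infty(v)$; this second step removes nothing from $A_T(v)$. An edge of $A_T$ inside the remaining set would be shared, and would form a triangle with $v$ in $G_\infty$. So this set is independent in $A_T$, and Proposition~\ref{prop:end} gives $|G_\infty(v)\cap Q_T(v)|\le k+\xi\sqrt n$.

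The right-hand side of~\eqref{eq:final} is therefore at most $2nk$. Finally, $np(T)^2=L/2-100\log\omega$, and so $np(T)=\sqrt{nL/2}+O(k)$. This proves~\eqref{eq:goal}, and completes the proofs of Theorems~\ref{thm:steer} and~\ref{thm:main}. \qed

\end{document}
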